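# On the slice-ribbon conjecture for Montesinos knots with a long column

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the slice-ribbon conjecture for every Montesinos knot in which one tangle is a sufficiently long column of half twists, with no restriction on the number or type of the other tangles. Such a knot is ribbon if the other tangles cancel in nested pairs. Otherwise it has infinite order in the topological concordance group. The criterion detects the order of the tangles, and our bound on the length of the column is optimal up to a constant factor.

## 1. Introduction

Fox's slice-ribbon conjecture was proved by Lisca for two-bridge knots [Li]. For three-stranded pretzel knots it follows from work of Greene and Jabuka [GJ], Lecuona [Le2], Kim, Lee and Song [KLS] and Saurabh [Sa]. Beyond pretzel knots, the results on Montesinos knots known to us concern particular families, mostly with three tangles [Le1, Le3, Wi].

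With more tangles a new difficulty appears. Reordering the tangles preserves the double branched cover but need not preserve sliceness. For this reason the classifications in [Le2] and [Br] hold only up to mutation, and Lecuona conjectured which orderings of a pretzel knot are ribbon [Le2, Section 2]. Particular orderings have been obstructed with twisted Alexander polynomials [HKL, Mi].

In this paper we treat arbitrary rational tangles, in arbitrary number and order, provided that one further tangle is a long column.

Let $T_x$ be the rational tangle with fraction $x$, normalized so that $T_{1/q}$ is a vertical column of $|q|$ crossings. Given reduced fractions $r_i=\beta_i/\alpha_i$ with $\alpha_i\ge2$, let $K(r_1,\dots,r_n;q)$ be the numerator closure of $T_{r_1}+\dots+T_{r_n}+T_{1/q}$. Set
$$r=r_1+\dots+r_n,\qquad \alpha=\alpha_1\cdots\alpha_n .$$
We call $(r_1,\dots,r_n)$ **balanced** if $r=0$ and the indices can be matched in pairs $\{i,i'\}$ such that $r_i+r_{i'}\in\mathbb Z$ and no two pairs cross. Two pairs *cross* if $i<j<i'<j'$.

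**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $K=K(r_1,\dots,r_n;q)$ be a knot with $|q|\ge C(\alpha+|r|)$.*

1. *If $(r_1,\dots,r_n)$ is balanced, then $K$ is ribbon.*
2. *Otherwise $K$ has infinite order in the topological concordance group.*

**Corollary 1.2.** *For these knots, being topologically slice, smoothly slice and ribbon are equivalent. In particular, for any $r_1,\dots,r_n$ the slice-ribbon conjecture holds for all but finitely many of the knots $K(r_1,\dots,r_n;q)$.*

Taking $r_i=1/p_i$ proves Lecuona's conjecture on orderings for pretzel knots with one sufficiently large parameter of either parity.

**Remark 1.3.** For odd $a\ge3$, the pretzel knot $P(a,-a-2,-\frac{a^2+2a-1}{2})$ has trivial Alexander polynomial, so it is topologically slice [FQ]. It is not balanced, and $|q|=(\alpha-1)/2$. Thus the linear dependence on $\alpha$ cannot be improved. The constant $C$ is effective but very large, and we do not settle the conjecture for Montesinos knots without a long column.

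The proof has three steps.

First, an $L^2$-signature estimate shows that a circle $\eta$ around the column dies in the solvable quotients of a slice disc group. This makes the equivariant self-linking of $\eta$ integral. The step applies to any twist family of winding number zero, and uses the methods of Cochran, Orr and Teichner [COT, CT] with Cha's bound [Ch].

Second, we evaluate the self-linking in dihedral representations, whose order need not be a prime power. A computation modulo 2, based on the classical dihedral linking numbers of two-bridge knots [BZ, Wa], matches the tangles in pairs.

Third, we show that the pairs do not cross. For even $q$, dihedral representations suffice. For odd $q$ we use actions on the Euclidean plane.

For related results on the limiting links and their double covers, obtained with Donaldson's theorem, see [Ac, AKPR].

Section 2 constructs the ribbon discs and Section 3 contains preliminaries. Section 4 deals with general twist families and Section 5 with the double branched cover. Section 6 completes the proof.

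## 2. Ribbon Montesinos knots

We use freely that rational tangles are invariant under the half turns about the horizontal and vertical axes [KL]. In particular, horizontal twists commute with them, so integers can be transferred between the $r_i$.

**Proposition 2.1.** *If $(r_1,\dots,r_n)$ is balanced and $K=K(r_1,\dots,r_n;q)$ is a knot, then $K$ is ribbon.*

*Proof.* A Montesinos knot has at most one even denominator, so all $\alpha_i$ are odd. A matching without crossings has an adjacent pair $\{i,i+1\}$. After transferring integers, we may assume that $r_{i+1}=-r_i$ and that $\beta_i$ is even.

Then $T_{r_i}$ is a string link, and $T_{r_{i+1}}$ is its reflection in the plane between them. The usual ribbon concordance from a string link times its inverse to the trivial one removes both tangles (compare [Le1, Le2]). Repeating this leaves the closure of $T_{1/q}$, which is the unknot. ∎

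The knots $K(r_1,\dots,r_n;q)$ fall into three families.

- **(m1)** All $\alpha_i$ are odd, $\sum\beta_i$ is even, and $q$ is even.
- **(m2)** All $\alpha_i$ are odd, $\sum\beta_i$ is even, and $q$ is odd.
- **(m3)** Either $q$ is even and $\sum\beta_i$ is odd, or $q$ is odd and one $\alpha_i$ is even.

The two strands of the column are oppositely oriented in (m1) and (m2), and parallel in (m3). In every case there is a diagram with at most $2\alpha+|r|$ crossings outside the column.

**Lemma 2.2.** *A knot in (m3) with $|q|>2\alpha+|r|+1$ has nonzero signature.*

*Proof.* Smoothing the crossings outside the column gives the split union of $T(2,q)$ and an unlink. Each smoothing changes the signature by at most one. ∎

In (m1) and (m2) we transfer integers so that every $\beta_i$ is even.

## 3. Preliminaries

### 3.1. Equivariant linking numbers

A *cocycle* on a group, with values in a left module, satisfies $u(gg')=u(g)+g\,u(g')$. Consequently
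$$u(wgw^{-1})=(1-wgw^{-1})\,u(w)+w\,u(g).\tag{3.1}$$

Let $Q$ be a poly-(torsion-free abelian) group, abbreviated PTFA. We use the following facts from [St] and [COT, Section 2].

- The ring $\mathbb ZQ$ is an Ore domain, with field of fractions $\mathcal K$, and each $\mathbb F_pQ$ is a domain.
- (Strebel's lemma.) For a field $\mathbb F$, a square matrix over $\mathbb FQ$ with invertible augmentation is injective.
- A compact manifold with the homology of a circle is $\mathcal K$-acyclic for every nontrivial homomorphism to $Q$.

Let $K$ be a knot and $\pi_1(S^3\setminus K)\to Q$ a surjection through which the abelianization $\epsilon$ factors. Let $y\subset S^3\setminus K$ be a knot that is trivial in $Q$, with meridian $m_y$.

The exterior of $K$ is $\mathcal K$-acyclic, so $u\mapsto u(m_y)$ is an isomorphism $H^1(S^3\setminus(K\cup y);\mathcal K)\to\mathcal K$. Take $u$ with $u(m_y)=1$. For a loop $x$ that is trivial in $Q$, set
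$$\operatorname{lk}_Q(x,y)=u(x)\in\mathcal K .$$
This is the equivariant linking number of lifts of $x$ and $y$.

**Lemma 3.1.** *If $\operatorname{lk}_Q(x,y)\in\mathbb QQ$, then $\operatorname{lk}_Q(x,y)\in\mathbb ZQ$.*

*Proof.* Take a Wirtinger presentation of $K\cup y$ having $m_y$ as a generator. Normalize $u$ to vanish on one generator belonging to $K$. By (3.1), its values $\mathbf u$ on the remaining generators satisfy $Z\mathbf u+\mathbf c=0$, where $Z$ is square with unitriangular augmentation. Also $u(x)=\mathbf b\mathbf u+d$. All these coefficients lie in $\mathbb ZQ$.

Let $N\ge1$ be minimal with $f=Nu(x)\in\mathbb ZQ$, and suppose that a prime $p$ divides $N$. The matrix
$$\begin{pmatrix}Z&\mathbf c\\ N\mathbf b&Nd-f\end{pmatrix}$$
kills $(\mathbf u,1)$, so it is not injective over $\mathbb ZQ$. Modulo $p$ it is block triangular, with injective diagonal blocks $Z$ and $-f$. It is therefore injective modulo $p$, and hence over $\mathbb ZQ$. This is a contradiction. ∎

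For a real representation $V$ of $Q$, let $V(z)=V\otimes\mathbb R(z)$, with $g$ acting as $z^{\epsilon(g)}g$.

**Lemma 3.2.** *Let $G$ be a finite quotient of $Q$ and $U=\mathbb R[G]$. Suppose that $\ell=\operatorname{lk}_Q(x,y)\in\mathbb ZQ$ and that*
$$\dim H^1(S^3\setminus(K\cup y);U(z))\le|G| .$$
*Then equality holds, and every cocycle with values in $U(z)$ satisfies $u(x)=\ell\,u(m_y)$.*

*Proof.* We claim that a matrix $Z$ over $\mathbb ZQ$ has rank at most $|G|\operatorname{rank}_{\mathcal K}Z$ on $U(z)$.

Let $Q'=\ker(Q\to G)$. Viewing $\mathbb ZQ$ as a free $\mathbb ZQ'$-module turns $Z$ into a matrix $Z'$ of rank $|G|\operatorname{rank}_{\mathcal K}Z$. The action of $Z$ on $U(z)$ is the image of $Z'$ under the character $z^\epsilon$. Suppose a square submatrix of $Z'$ has invertible image. Twisting by the automorphism $g\mapsto z^{\epsilon(g)}g$ of $\mathbb R(z)Q'$ and applying Strebel's lemma shows that this submatrix is injective. The claim follows.

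The cocycle equations, together with $u(x)=\ell\,u(m_y)$, have a two-dimensional space of solutions over $\mathcal K$. So over $U(z)$ the space of solutions has dimension at least $2|G|$. The coboundaries account for $|G|$ dimensions, and the lemma follows. ∎

### 3.2. Dihedral representations of a rational tangle

Let $T$ be a rational tangle with even numerator and odd denominator $\alpha_T>1$, viewed as an oriented string link in $D^2\times[0,1]$. Its group $F$ is free of rank two and is generated by meridians on the boundary.

Let $a,b$ be the meridians of the two strands at the left end, and $a',b'$ those at the right end. The loop $h=\partial D^2$ equals $ab^{-1}=a'b'^{-1}$ if the strands are oppositely oriented, and $ab=a'b'$ if they are parallel. Write
$$a'=\omega a\omega^{-1},\qquad b'=\omega' b\omega'^{-1},$$
where $\omega,\omega'$ are parallels of the strands with exponent sum zero.

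The denominator closure of $T$ is a two-bridge knot $J$, with group $F/\langle\!\langle h\rangle\!\rangle$. For oppositely oriented strands, $l=\omega'^{-1}\omega$ is a longitude of $J$. Killing also the squares of meridians gives a dihedral group of order $2\alpha_T$, generated by $a$ and $a'$.

Let $V=\mathbb C$, regarded as a Euclidean plane. Let $e$ be a unit vector, let $x$ be an $\alpha_T$-th root of unity, and put $e'=xe$. Let $a,b$ act by the reflection $s$ fixing $e$, and $a',b'$ by the reflection $s'$ fixing $e'$. Then $h$ acts trivially, and $\omega,\omega'$ act as multiplication by $x$. By (3.1), a cocycle with values in $V(z)$ satisfies
$$\langle e',u(a')\rangle=\langle e,u(a)\rangle+(1-z)\langle e',u(\omega)\rangle ,\tag{3.2}$$
and similarly for $b$. For a cocycle with values in $V$, we call $\langle e,u(a)\rangle$ its *glide* on $a$.

**Lemma 3.3.** *Let $x\ne1$. Then $H^1(S^3\setminus J;V)$ is one-dimensional and is spanned by a class $u$ of glide $1$. This class satisfies $u(l)=2\Lambda(x)e$, where*
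$$\Lambda(x)=\Lambda(\bar x)\in\mathbb R\cap\mathbb Z[x],\qquad \Lambda(x)\equiv1\pmod 2 .$$

*Proof.* The dihedral cover of $S^3$ branched over $J$ is the round sphere. In it, $J$ lifts to $\alpha_T$ disjoint great circles [BZ, Wa], any two of which have linking number $\pm1$.

The first homology of their complement is the permutation module on their meridians $m_j$, $j\in\mathbb Z/\alpha_T$. So $H^1(S^3\setminus J;V)$ is spanned by the equivariant map $m_j\mapsto2x^je$, which has glide $1$.

The lift of $l$ has class $\sum n_jm_j$, where $\sum n_j=0$ and $n_j=n_{-j}=\pm1$ for $j\neq0$. Hence
$$\Lambda(x)=\sum_{j\ne0}n_j(x^j-1)\equiv\sum_{j\ne0}(x^j-1)=-\alpha_T\equiv1\pmod 2. \qquad ∎$$

Let $\mathcal O\subset\mathbb R(z)$ be the ring of functions regular at $z=1$. For $x\neq1$ we have $H^0(F;V)=0$. Hence $H^1(F;V\otimes\mathcal O)$ is free of rank two, and it reduces to $H^1(F;V)$ at $z=1$.

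## 4. Twist families: a first obstruction

Let $K_0\cup\eta$ be a link with a diagram of $c\ge1$ crossings, where $\eta$ is unknotted and has linking number zero with $K_0$. Let $\mu,\lambda$ be the meridian and longitude of $\eta$.

Filling $\eta$ along $m=\mu\lambda^{-k}$ turns $K_0$ into a knot $K_k\subset S^3$. The core $\eta^*$ of the filling has meridian $m$, and $\lambda$ is parallel to it. We write $M_K$ for the zero surgery on a knot $K$.

The Cheeger–Gromov invariant $\rho(M,\phi)$ is the $L^2$-signature defect of a 4-manifold bounded by $M$ over the target of $\phi$. It is unchanged by composing $\phi$ with an injection. If $M$ is zero surgery on a link with $c'$ crossings, then $|\rho(M,\phi)|\le69713280\,c'$ for every $\phi$ [Ch, Theorem 1.9].

**Lemma 4.1.** *There are an absolute constant $C_1$ and a sign $\varepsilon$ such that*
$$|\rho(M_{K_k},\phi)-\varepsilon k/3|\le C_1c$$
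*for every homomorphism $\phi:\pi_1M_{K_k}\to\Gamma$ under which $\lambda$ has infinite order.*

*Proof.* Let $N$ be the exterior of $\eta$ in $M_{K_0}$, so that $M_{K_k}=N\cup S$ for a solid torus $S$. Let $H$ be the product of a circle with a punctured torus. Identify $\partial H$ with $\partial N$ so that the circle is $\lambda$ and the boundary of the punctured torus is $\mu$.

Then $N\cup H$ is zero surgery on $K_0$ and the Bing double of $\eta$, a link with $O(c)$ crossings. The manifold $S\cup H$ is the torus bundle $N_A$ with monodromy $A=\left(\begin{smallmatrix}1&\pm k\\0&1\end{smallmatrix}\right)$, and $\lambda$ has infinite order in it.

Attach $N\times I$, $S\times I$ and $H\times I$ to $T^2\times D^2$ along three disjoint arcs of $\partial D^2$. The resulting 4-manifold has boundary components $N\cup S$, $S\cup H$ and $N\cup H$. It is homotopy equivalent to a complex with $O(c)$ two-cells, so its ordinary and $L^2$-signatures are $O(c)$.

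Its group maps to the amalgam $\Gamma*_{\langle\lambda\rangle}\pi_1N_A$, in which both factors inject. Therefore
$$\rho(M_{K_k},\phi)=\pm\rho(N_A,\mathrm{id})+O(c).$$

A torus bundle over a pair of pants is $L^2$-acyclic and has $\pi_1$-injective boundary. So the function $A\mapsto\rho(N_A,\mathrm{id})$ on $SL_2(\mathbb Z)$ has, up to sign, Meyer's signature cocycle as its coboundary. Since $SL_2(\mathbb Z)$ has finite abelianization, this function is Meyer's function up to sign. Its value at $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ is $\pm(k/3-\operatorname{sign}k)$ [Me]. ∎

**Theorem 4.2.** *Suppose that $|k|>3C_1c$ and that $K=K_k$ has finite order in the topological concordance group. Then there are PTFA quotients*
$$\pi_1M_K\to Q_3\to Q_2\to Q_1\to Q_0=\mathbb Z,$$
*with $Q_1$ metabelian, such that:*

1. *$\lambda$ is trivial in $Q_3$;*
2. *if $j\le2$ and $x,y$ are disjoint curves that are trivial in $Q_{j+1}$, then $\operatorname{lk}_{Q_j}(x,y)\in\mathbb ZQ_j$.*

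*Proof.* Suppose that the sum of $d$ copies of $K$ is slice. Glue $d$ copies of $M_K\times I$ along neighbourhoods of meridians to form the standard cobordism to the zero surgery on this sum. Cap it off with the exterior of a slice disc.

This gives a 4-manifold $X$ bounded by $d$ copies of $M_K$. The group $H_1(X)=\mathbb Z$ is generated by each meridian. The group $H_2(X)$ comes from the boundary, so $X$ has signature zero.

Let $\Gamma_j$ be the quotient of $\pi_1X$ by the $(j+1)$-st term of its rational derived series. It is PTFA. By Mayer–Vietoris, $X$ is acyclic over the field of fractions of $\mathbb Z\Gamma_j$, so its $L^2$-signature over $\Gamma_j$ vanishes.

Thus the $\rho$-invariants of the $d$ boundary components over $\Gamma_3$ add up to zero. If $\lambda$ were nontrivial in $\Gamma_3$ for every component, they would all be nonzero of the same sign by Lemma 4.1. Choose a component for which $\lambda$ is trivial, and let $Q_j$ be the image of its group in $\Gamma_j$. This gives (1).

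Curves $x,y$ as in (2) bound 2-chains in $X$ with coefficients in $\mathbb Q\Gamma_j$. Since $X$ is acyclic over the field of fractions, their linking number is, up to sign, the equivariant intersection number of these chains. (Recall that $X$ is smoothable away from a point [FQ].) So $f=\operatorname{lk}_{Q_j}(x,y)$ lies in $\mathbb Q\Gamma_j$.

Choose a nonzero $g\in\mathbb ZQ_j$ with $gf\in\mathbb ZQ_j$. Then $g$ kills the part of $f$ supported outside $Q_j$, so that part is zero. Lemma 3.1 finishes the proof. ∎

## 5. The double branched cover

From now until Section 6.3, let $K=K(r_1,\dots,r_n;q)$ be a knot of finite order in (m1) or (m2).

Let $\eta$ encircle the top of the column. Let $K_0$ be obtained by reducing the column to no crossings in (m1), and to one crossing in (m2). Then $K=K_k$ with $|k|\ge(|q|-1)/2$, and we may take $c\le2\alpha+|r|+5$. We assume
$$|k|>3C_1c\quad\text{and}\quad|k|>\alpha+2,\tag{5.1}$$
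and we fix quotients $Q_j$ as in Theorem 4.2. Both $\lambda$ and $\mu=m\lambda^k$ are trivial in them.

Let $E$ be the exterior of $K_0\cup\eta$, which is also the exterior of $K\cup\eta^*$. Let $F_i$ be the group of $T_{r_i}$, with meridians $a_{i-1},b_{i-1}$ on the left and $a_i,b_i$ on the right. The group $\pi_1E$ is generated by the $F_i$ and $\mu$. Choosing the sign of the crossing in (m2) and the orientation of $\eta$ suitably, the Wirtinger relations give
$$\lambda^{\pm1}=a_n^{-1}a_0,\qquad
\begin{cases}h=a_ib_i^{-1},\quad b_0=\mu a_0\mu^{-1}&\text{in (m1)},\\ h=a_ib_i,\quad\ \ \, b_0=\mu a_n\mu^{-1}&\text{in (m2)}.\end{cases}$$

Consider a cocycle with values in a $Q_2$-module on which $a_0$ acts as $\sigma$. It satisfies
$$u(\lambda)=\pm\sigma^{-1}\big(u(a_0)-u(a_n)\big),\qquad
(1-\sigma)u(\mu)=\begin{cases}u(b_0)-u(a_0)&\text{in (m1)},\\ u(b_0)-u(a_n)&\text{in (m2)}.\end{cases}\tag{5.2}$$

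Put $\ell=\operatorname{lk}_{Q_2}(\lambda,\eta^*)\in\mathbb ZQ_2$. Whenever Lemma 3.2 applies to $E$, every cocycle satisfies $u(\lambda)=\ell\,u(m)$, that is,
$$(1+k\ell)\,u(\lambda)=\ell\,u(\mu).\tag{5.3}$$

**Lemma 5.1.** *We have $r=0$.*

*Proof.* Take the cocycle defining $\operatorname{lk}_{Q_0}(\lambda,\eta^*)\in\mathbb Z[t^{\pm1}]$. Since $\Delta_K(-1)\ne0$, we may specialize it at $t=-1$. We obtain a cocycle with $u(\lambda)=\nu\in\mathbb Z$ and $u(\mu)=1+k\nu$.

Its values on meridians form a rational Fox colouring of $T_{r_1}+\dots+T_{r_n}$. By the colouring description of the fraction [KL], the differences $D=u(a_n)-u(a_0)$ and $D'=u(b_0)-u(a_0)$ satisfy $D=\pm rD'$.

By (5.2), $D=\pm\nu$, and $D'$ equals $2(1+k\nu)$ or $2(1+k\nu)+D$. If $\nu\ne0$, then $\gcd(D,D')\le2$ and $|D'|\ge2|k|-3$. The denominator of $r$ would then exceed $\alpha$, by (5.1), which is impossible. So $D=0$ and $D'=2$, whence $r=0$. ∎

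Let $Y$ be the double branched cover of $K$. Write $Q_1=B_1\rtimes\mathbb Z$ and put $B=B_1/(t+1)B_1$. Then $B$ is a quotient of $H_1(Y)$, so it has odd order, and the generalized dihedral group $G_0=B\rtimes\mathbb Z/2$ is a quotient of $Q_1$.

The kernel of $H_1(Y)\to B$ is isotropic for the linking form. Indeed, its elements are represented by lifts $\tilde x,\tilde y$ of curves that are trivial in $Q_1$. At $t=-1$, the Laurent polynomial $\operatorname{lk}_{Q_0}(x,y)$ takes an integer value congruent to $\pm2\operatorname{lk}(\tilde x,\tilde y)$ modulo $\mathbb Z$.

Let $Y_0$ be the double branched cover of the denominator closure of $T_{r_1}+\dots+T_{r_n}$. It is a connected sum of lens spaces, with
$$H_1(Y_0)=\bigoplus_i(\mathbb Z/\alpha_i)\gamma_i .$$
This sum is orthogonal, $\gamma_i$ is represented by a lift of $a_ia_{i-1}^{-1}$, and $\operatorname{lk}(\gamma_i,\gamma_i)=\pm r_i$ with a common sign.

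The manifold $Y$ is obtained from $Y_0$ by $\pm1/q$ surgery on a knot $\gamma$ of class $\sum\gamma_i$. The meridian and longitude of $\gamma$ are lifts of $h$ and $\lambda$. Its self-linking for this framing is $\pm r=0$. Consequently
$$\operatorname{lk}_Y(x,\lambda)=\operatorname{lk}_{Y_0}(x,\gamma),\qquad
\operatorname{lk}_Y(x,y)=\operatorname{lk}_{Y_0}(x,y)\pm q\operatorname{lk}_{Y_0}(x,\gamma)\operatorname{lk}_{Y_0}(y,\gamma).$$

Since $\lambda$ dies in $B$, so does $h$. The formulas then show that $B=H_1(Y_0)/P$, where $P$ is isotropic and contains $\gamma$.

Write $B$ multiplicatively, and let $g_i$ be the image of $\gamma_i$. In $G_0$ the meridians $a_i$ and $b_i$ have the same image $s_i$, and $s_is_{i-1}=g_i$.

**Lemma 5.2.** *Each $g_i$ has order $\alpha_i$. Suppose that every subgroup of $B$ occurs an even number of times among $\langle g_1\rangle,\dots,\langle g_n\rangle$. Then the indices are matched in pairs $\{i,i'\}$ so that*
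$$B=\prod_{\text{pairs}}\langle g_i\rangle\ \text{ (direct product)},\qquad g_{i'}=g_i^{-1},\qquad r_i+r_{i'}\in\mathbb Z .$$

*Proof.* If $d\gamma_i\in P$, then pairing with $\gamma$ gives $dr_i\in\mathbb Z$. So $g_i$ has order $\alpha_i$.

Match indices that give the same subgroup. Then $B$ is generated by one $g_i$ from each pair, and the product of the orders of these generators is $\sqrt\alpha$. Since $P$ is isotropic, $|B|\ge\sqrt\alpha$. So the product is direct.

The relation $\prod g_i=1$ now gives $g_ig_{i'}=1$. Thus $\gamma_i+\gamma_{i'}\in P$, and pairing with $\gamma$ gives $r_i+r_{i'}\in\mathbb Z$. ∎

For a character $\chi$ of $B$, let $V_\chi=\mathbb C$ be the real representation of $G_0$ in which $s_0$ acts by conjugation and $g\in B$ acts by $\chi(g)^2$. Put
$$x_i=\chi(g_i),\qquad e_i=x_1\cdots x_i,\qquad e_0=e_n=1 .$$
Then $s_i$ is the reflection fixing $e_i$, as in Section 3.2. Moreover $\mathbb R[G_0]\cong\bigoplus_\chi V_\chi$.

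## 6. The two remaining families

### 6.1. Family (m1)

**Lemma 6.1.** *In the setting of Section 3.2, let the strands be oppositely oriented. Each $\xi\in V(z)$ equals $u(h)$ for a unique class $[u]\in H^1(F;V(z))$. Write $u(a)=(1-zs)v$, $u(a')=(1-zs')v'$ and $v'-v=\Phi\xi$.*

*If $x=1$, then $\Phi$ is regular at $z=1$. If $x\ne1$, then with $p=e'-e$,*
$$\Phi\xi=\frac{\langle p,\xi\rangle\,p}{2\Lambda(x)(1-z)^2}+O\Big(\frac1{1-z}\Big).$$

*Proof.* Suppose $x=1$. Then $V(z)$ is the sum of the characters $t=z$ and $t=-z$. For each of them, the map $u\mapsto(u(a),u(h))$ on cocycles is invertible at $z=1$. For $t=1$ this is because $a$ and $h$ generate $H_1(F)$, and for $t=-1$ because $\det J\neq0$. Taking $u(a)=0$ gives $v'-v=u(\omega)$, which is regular.

Suppose $x\ne1$. We have $u(h)=u(a)-u(b)=u(a')-u(b')$. Subtracting the two instances of (3.2) gives
$$\langle p,u(h)\rangle=(1-z)\langle e,u(l)\rangle .$$
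Let $p^\perp$ be a nonzero vector orthogonal to $p$, and define
$$\Psi:H^1(F;V\otimes\mathcal O)\to\mathcal O^2,\qquad \Psi[u]=\big(\langle e,u(l)\rangle,\ \langle p^\perp,u(h)\rangle\big).$$
At $z=1$, a class whose second coordinate vanishes has $u(h)=0$, so it descends to the group of $J$. By Lemma 3.3, $\Psi$ is therefore invertible at $z=1$, and hence over $\mathcal O$. The same lemma shows that at $z=1$ the class $\Psi^{-1}(1,0)$ has glide $1/(2\Lambda(x))$, on both $a$ and $a'$.

The class with $u(h)=\xi$ is $\Psi^{-1}\big(\langle p,\xi\rangle/(1-z),\langle p^\perp,\xi\rangle\big)$. Finally, $(1-zs)^{-1}$ acts as $(1-z)^{-1}$ on $e$ and as $(1+z)^{-1}$ on its orthogonal complement, and similarly for $s'$. The formula follows. ∎

**Proposition 6.2.** *If $K$ is in (m1), then $(r_1,\dots,r_n)$ is balanced.*

*Proof.* For a cocycle on $E$ with values in $V_\chi(z)$, write $u(a_i)=(1-zs_i)v_i$. By (5.2) and Lemma 6.1,
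$$u(h)=-(1-zs_0)u(\mu),\qquad v_n-v_0=\sum_i\Phi_i\,u(h),$$
and the class of $u$ is determined by $u(\mu)$. So Lemma 3.2 applies to $G_0$. Every value of $u(\mu)$ occurs, and (5.3) holds.

On $\mathbb R[G_0]$ at $z=1$, the operator $1+k\ell$ is an integer matrix congruent to the identity modulo $k$, so it is invertible. By (5.3), the map $u(\mu)\mapsto u(\lambda)$ is regular at $z=1$. By (5.2), so is
$$(1-zs_0)\Big(\sum_i\Phi_i\Big)(1-zs_0).$$

Apply this operator to the unit vector orthogonal to $e_0=1$. The coefficient of $(1-z)^{-2}$ in $\sum\Phi_i$ must kill that vector. Setting $p_i=e_i-e_{i-1}$ and using $2\sqrt{-1}\,p_i\operatorname{Im}p_i=p_i^2-|p_i|^2$, we obtain
$$\sum_{x_i\ne1}\frac{p_i^2-|p_i|^2}{\Lambda_i(x_i)}=0\qquad\text{for every }\chi .\tag{6.1}$$

Reduce (6.1) modulo 2. We have $\Lambda_i\equiv1$, $\ \sum p_i^2\equiv\sum(e_i^2+e_{i-1}^2)\equiv0$ and $|p_i|^2\equiv x_i+\bar x_i$. So every character of $B$ sends $\sum(g_i+g_i^{-1})$ to twice an algebraic integer. Since $|B|$ is odd, Fourier inversion gives $\sum(g_i+g_i^{-1})\in2\mathbb Z[B]$. Thus each set $\{g,g^{-1}\}$ occurs an even number of times, and Lemma 5.2 provides a matching.

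Put $f_i(x)=|x-1|^2/\Lambda_i(x)$ for $x\neq 1$, and $f_i(1)=0$. Then $f_i(\bar x)=f_i(x)$, and $f_i(x)\ne0$ for $x\ne1$. Equation (6.1) reads
$$\sum_i f_i(x_i)(1+e_{i-1}e_i)=0 .$$
Characters supported on a single pair show that $f_{i'}=-f_i$.

Suppose that $i<j<i'<j'$. Choose $\chi$ with $x_i=\zeta\ne1$ and $x_j=\xi\ne1$, trivial on the other pairs. At the four indices, the products $e_{\bullet-1}e_\bullet$ are $\zeta,\ \zeta^2\xi,\ \zeta\xi^2,\ \xi$. After dividing by $\zeta\xi$, the equation becomes
$$f_i(\zeta)(\bar\xi-\xi)+f_j(\xi)(\zeta-\bar\zeta)=0 .$$
The same equation holds with $\bar\xi$ in place of $\xi$. Subtracting gives $f_i(\zeta)(\bar\xi-\xi)=0$, a contradiction.

So no two pairs cross. Together with Lemma 5.1, this proves the proposition. ∎

### 6.2. Family (m2)

Now the strands are parallel, and $h$ acts on $V(z)$ as $z^2$. Each class therefore has a unique representative with $u(h)=0$. We call it *normalized*.

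**Lemma 6.3.** *In the setting of Section 3.2, let the strands be parallel. A normalized cocycle on $F$ is determined by $u(a)$, which is arbitrary. Define $\Theta$ by $u(a')=\Theta u(a)$. Then $\Theta s=s'\Theta$. On the $(-1)$-eigenspace of $s$, the map $\Theta$ is regular at $z=1$, and its value there is $\omega$ if $x=1$ and $-\omega$ if $x\ne1$.*

*Proof.* For an arbitrary cocycle $u$, the normalized representative takes on $a$ the value
$$y=u(a)-(1+zs)^{-1}u(h).$$
Define $y'$ in the same way from $a'$.

Suppose $x=1$, and consider the summand $t=-z$. At $z=1$, the value $u(h)$ is nonzero on the one-dimensional space $H^1$, because $\det J\ne0$. Both $(1-z)y$ and $(1-z)y'$ tend to $-u(h)$. So $\Theta$ exists on this summand and tends to $1$. Replacing $z$ by $-z$ gives its existence on the other summand.

Suppose $x=\exp(\sqrt{-1}\,\theta)\ne1$. At $z=1$, let $g_a,g_b$ be the glides on $a$ and $b$. By (3.2) they equal the glides on $a'$ and $b'$, so
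$$\langle e,u(h)\rangle=\langle e',u(h)\rangle=g_a+g_b .$$
If both glides vanish, then $u(h)=0$, and $[u]=0$ by Lemma 3.3. Thus $g_a,g_b$ are coordinates on $H^1(F;V)$.

Put $\mathbf n=\sqrt{-1}\,e$ and $\mathbf n'=\sqrt{-1}\,e'$. At $z=1$ we find
$$\langle e,y\rangle=\langle e',y'\rangle=\tfrac12(g_a-g_b),$$
$$-(1-z)\langle\mathbf n,y\rangle=(1-z)\langle\mathbf n',y'\rangle=(g_a+g_b)\tan\tfrac\theta2 .$$
Hence $\langle e,y\rangle$ and $(1-z)\langle\mathbf n,y\rangle$ are coordinates on $H^1(F;V\otimes\mathcal O)$. So $\Theta$ exists, and in these coordinates and their primed versions it tends to $\operatorname{diag}(1,-1)$.

Finally, the horizontal half twist $(a,b)\mapsto(aba^{-1},a)$ transforms the value $u(a)$ of a normalized cocycle into $-zs\,u(a)$. Since this half twist commutes with $T$, we have $\Theta s=s'\Theta$. So $\Theta$ is diagonal, and $\Theta\mathbf n$ tends to $-\mathbf n'$. ∎

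Call a quotient $G$ of $Q_2$ *admissible* if it maps onto $G_0$ and, for each $i$, the meridians $a_i$ and $b_i$ have as common image an involution $s_i$. Then $F_i$ maps to $G$ through its dihedral quotient.

Let $R_i=\langle s_is_{i-1}\rangle$, a cyclic group of odd order. Let $\omega_i\in R_i$ be the square root of $s_is_{i-1}$. Put
$$w_0=1,\qquad w_i=\omega_i\cdots\omega_1,\qquad R_i'=w_{i-1}^{-1}R_iw_{i-1}.$$

**Lemma 6.4.** *Let $G$ be finite and admissible, and let $U=\mathbb R[G]$. Then $H^*(M_K;U(z))=0$, and every nontrivial subgroup of $G$ occurs an even number of times among $R_1',\dots,R_n'$.*

*Proof.* The restriction of $U$ to $F_i$ is a sum of summands of the representations in Lemma 6.3, so it has a transfer map $\Theta_i$. Put $\Theta=\Theta_n\cdots\Theta_1$. It commutes with $s_0=s_n$.

A normalized cocycle on $E$ with $u(a_0)=y$ has $u(a_n)=\Theta y$ and $u(b_0)=-z^{-1}s_0y$. By (5.2),
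$$u(\lambda)=\pm z^{-1}s_0(y-\Theta y),\qquad(1-zs_0)u(\mu)=-z^{-1}s_0y-\Theta y .\tag{6.2}$$
So $u$ is determined by $y$. By Lemma 3.2, every $y$ occurs and (5.3) holds.

If $u(m)=0$, then (5.3) gives $u(\lambda)=u(\mu)=0$, and (6.2) gives $y=0$. Thus the exterior of $K$ has $H^0=H^1=0$. It is homotopy equivalent to a 2-complex of Euler characteristic zero, so it is acyclic. Since $1-zs_0$ is invertible, $M_K$ is acyclic as well.

Now take $y\in U$ with $s_0y=-y$, and let $z\to1$. By (6.2), $u(\mu)$ tends to $\xi=\frac12(y-\Theta(1)y)$ and $u(\lambda)$ tends to $\pm2\xi$. If $\xi\neq0$, then (5.3) shows that the integer matrix $\ell|_{z=1}$ has the eigenvalue $\pm2/(1\mp2k)$. This is impossible, since that number is rational but not an integer. Hence $\Theta(1)y=y$.

Let $A_i\in\mathbb Q[G]$ be the average of the elements of $R_i$, and $A_i'$ that of $R_i'$. By Lemma 6.3, $\Theta_i(1)$ acts as $\omega_i(2A_i-1)$ on the $(-1)$-eigenspace of $s_{i-1}$. Take $y=1-s_0$ and compare the components in the index two subgroup of $G$ that maps onto $B$. This gives
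$$w_n(2A_n'-1)\cdots(2A_1'-1)=1 .$$

All denominators in this identity are odd. Reducing modulo 2 gives $w_n=1$. Reducing modulo 4 then gives $\sum(A_i'-1)\equiv0\pmod2$. So each nontrivial element of $G$ lies in an even number of the $R_i'$.

If some nontrivial subgroup occurred an odd number of times, a generator of a maximal such subgroup would contradict this. ∎

**Lemma 6.5.** *For every nontrivial character $\chi$ of $B$,*
$$2\dim H^1(Q_2;V_\chi)\ge\dim H^1(M_K;V_\chi).$$

*Proof.* Let $\mathcal H=H_1(M_K;V_\chi[z^{\pm1}])$. By Lemma 6.4, applied to $G_0$, all the twisted homology of $M_K$ is torsion over $\mathbb R[z^{\pm1}]$. By Poincaré duality, $\mathcal H$ carries a nonsingular linking form with values in $\mathbb R(z)/\mathbb R[z^{\pm1}]$.

Let $\mathcal P\subset\mathcal H$ be generated by the classes carried by curves that are trivial in $Q_2$. Then $\mathcal H/\mathcal P=H_1(Q_2;V_\chi[z^{\pm1}])$.

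For two such curves $x,y$, Theorem 4.2 gives $\operatorname{lk}_{Q_1}(x,y)\in\mathbb ZQ_1$. The exterior of $K$ is acyclic over $\mathbb R[G_0](z)$, so Lemma 3.2 applies to $K\cup y$. It shows that the twisted linking numbers of $x$ and $y$ are the matrix entries of $\operatorname{lk}_{Q_1}(x,y)$, which are Laurent polynomials. Hence $\mathcal P$ is isotropic.

Localize at $z=1$. Then $\mathcal P$ embeds in the dual of $\mathcal H/\mathcal P$, so $\mathcal H$ needs at most twice as many generators as $\mathcal H/\mathcal P$. Since $\chi\ne1$, the twisted $H_0$ vanishes. These numbers of generators are therefore $\dim H^1(M_K;V_\chi)$ and $\dim H^1(Q_2;V_\chi)$. ∎

**Proposition 6.6.** *If $K$ is in (m2), then $(r_1,\dots,r_n)$ is balanced.*

*Proof.* In $G_0$ we have $R_i'=\langle g_i\rangle$, so Lemmas 6.4 and 5.2 provide a matching. Suppose that $i<j<i'<j'$. Choose $\chi$ with $x_i=\zeta\ne1$ and $x_j=\xi\ne1$, trivial on the other pairs. Replacing $\xi$ by $\bar\xi$ if necessary, assume that $\zeta\xi\ne1$.

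*Step 1: there is a nonzero class of glide zero in $H^1(Q_2;V_\chi)$.*

A cocycle with values in $V_\chi$ is the same as an action on the Euclidean plane with the given linear part. Choose four lines with directions $1,\zeta,\zeta\xi,\xi$. Let $a_\nu$ and $b_\nu$ act by the reflection in the first line for $\nu<i$ or $\nu\ge j'$, and in the other three lines for $i\le\nu<j$, $\ j\le\nu<i'$ and $i'\le\nu<j'$ respectively.

Each $F_\nu$ then acts through its dihedral quotient, and the whole column acts by one reflection. This defines an action of the group of $K$. Modulo translations, we obtain a two-dimensional subspace of $H^1(S^3\setminus K;V_\chi)$ consisting of classes of glide zero.

The cohomology $H^1$ of the boundary torus is two-dimensional, with coordinates the glide and the value on the longitude. By duality, the image of $H^1(S^3\setminus K;V_\chi)$ in it is a line. There are two cases.

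- The longitude coordinate vanishes on this line. Then $\dim H^1(M_K;V_\chi)\ge3$, so $\dim H^1(Q_2;V_\chi)\ge2$ by Lemma 6.5.
- It does not vanish. Then $H^1(M_K;V_\chi)$ is nonzero and all its classes have glide zero. By Lemma 6.5, $H^1(Q_2;V_\chi)\neq0$.

In both cases the required class exists.

*Step 2: every such class is zero.*

In the corresponding action of $Q_2$, all meridians act as reflections. As in the proof of Lemma 6.3, $u(h)$ is orthogonal to both $e_{i-1}$ and $e_i$, so $h$ acts trivially. Hence $a_\nu$ and $b_\nu$ act by the same reflection, and each $F_\nu$ acts through a finite group. The action is therefore one of those described in Step 1.

Let $O_1,\dots,O_4$ be the centres of $R_i,R_j,R_{i'},R_{j'}$. For some real numbers $d_1,d_2,d_3$,
$$O_2-O_1=d_1\zeta,\quad O_3-O_2=d_2\zeta\xi,\quad O_4-O_3=d_3\xi,\quad O_4-O_1\in\mathbb R .$$
The isometry $w_\nu$ has linear part $e_\nu$ and carries the mirror of $s_0$ to that of $s_\nu$. So the centres of $R_i',R_j',R_{i'}',R_{j'}'$ lie on the mirror of $s_0$, and their successive differences are $d_1,d_2,d_3$.

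The image of $Q_2$ in $\operatorname{Isom}(\mathbb R^2)\times G_0$ is admissible. It is finitely generated and virtually abelian, hence residually finite. Apply Lemma 6.4 to a finite admissible quotient of it in which the finite set $\bigcup R_\nu'$ injects.

Different pairs have different subgroups in $B$, so we conclude that $R_i'=R_{i'}'$ and $R_j'=R_{j'}'$. Thus $d_1=-d_2=d_3$, and
$$O_4-O_1=d_1\big(1-(1-\zeta)(1-\xi)\big).$$
Since $\zeta\xi\neq1$, the number $(1-\zeta)(1-\xi)$ is not real. So $d_1=0$ and the four centres coincide. The action has a fixed point, and the class is zero.

The two steps contradict each other. Hence no two pairs cross, and Lemma 5.1 completes the proof. ∎

### 6.3. Proof of the main theorem

*Proof of Theorem 1.1.* Part (1) is Proposition 2.1.

For part (2), recall that $c\le2\alpha+|r|+5$ and $|k|\ge(|q|-1)/2$. So there is an absolute constant $C$ such that $|q|\ge C(\alpha+|r|)$ implies both (5.1) and the hypothesis of Lemma 2.2.

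Suppose that $K$ has finite order. Then its signature vanishes, so by Lemma 2.2 it belongs to (m1) or (m2). By Propositions 6.2 and 6.6, $(r_1,\dots,r_n)$ is balanced. ∎
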